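\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\renewcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Free affine actions on non-archimedean trees\\ and orderable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a group admits a free affine action on a $\Lambda$-tree, for some ordered abelian group $\Lambda$, if and only if it is right orderable. It admits a free rigid affine action on a linear $\Lambda$-tree if and only if it is orderable. The main step is to prove that every group acting freely by isometries on a $\Lambda$-tree is locally indicable. This answers I.~M.~Chiswell's question of whether such groups are right orderable.
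\end{abstract}

\section*{Introduction}

This paper is concerned with two questions that turn out to be closely linked: which groups act freely by affine automorphisms on $\Lambda$-trees, and whether the groups that act freely by isometries can be right ordered.

Affine actions on $\R$-trees were introduced by I.~Liousse \cite{Liousse}. S.~O~Rourke \cite{affine} extended the notion to an arbitrary ordered abelian group $\Lambda$, by allowing each group element to distort distances by an order-preserving automorphism of $\Lambda$. Following \cite{affine}, we call a group ATF if it has a free affine action without inversions on a $\Lambda$-tree for some $\Lambda$, and ITF (or tree-free) if the action can be taken to be isometric. The first main theorem of \cite{affine} states that the discrete Heisenberg group, the wreath product $C_\infty\wr C_\infty$ and the soluble Baumslag-Solitar groups $\mathrm{BS}(1,a)$ are ATF. It is also shown there that the class is closed under free products and ultraproducts.

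The list of examples has since grown. A combination theorem is proved in \cite{combination}. In \cite{linear} free affine actions are found for all locally residually torsion-free nilpotent groups, for the groups of real upper triangular matrices with positive diagonal, and for certain wreath products. Our first result determines the class completely.

\begin{theorem}\label{main}
The following are equivalent for a group $G$.
\be
\item $G$ admits a free affine action on a $\Lambda$-tree for some $\Lambda$.
\item $G$ admits a free orientation-preserving affine action on some $\Lambda$, viewed as a $\Lambda$-tree.
\item $G$ is right orderable.
\ee
\end{theorem}

Thus, for instance, ATF groups are closed under extensions, and they include the braid groups and the finitely generated perfect groups of G.~Bergman \cite{Bergman}.

The three examples of \cite{affine} listed above, and the actions in \cite{linear}, have two further features. The tree is $\Lambda$ itself, and the action is \emph{rigid}: no segment is mapped properly into itself. The groups with such an action can also be identified.

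\begin{theorem}\label{main-rigid}
The following are equivalent for a group $G$.
\be
\item $G$ admits a free rigid affine action on a linear $\Lambda$-tree for some $\Lambda$.
\item $G$ admits a free rigid affine action on some $\Lambda$, viewed as a $\Lambda$-tree.
\item $G$ is (two-sided) orderable.
\ee
\end{theorem}

In both theorems we take $\Lambda$ to be the augmentation ideal of $\Z G$ with a suitable order. It usually has infinite rank, so the finer information about $\Lambda$ given in \cite{affine,linear} for particular groups is not superseded.

The difficult implication is (1)$\Rightarrow$(3) of Theorem~\ref{main}. It includes the statement that ITF groups are right orderable, and by the closing remark of \cite{affine} it reduces to that statement. Chiswell \cite[\S5.5, Question 3]{book} asked whether ITF groups are orderable, or at least right orderable. O~Rourke \cite{notorderable} showed that they need not be orderable. In the positive direction, Chiswell showed that they have locally invariant orders \cite{LIO}, and that they are right orderable when $\Lambda=\R^n$ \cite{ro}, using the structure theory of V.~Guirardel \cite{Rn}. O.~Kharlampovich, A.~Myasnikov and D.~Serbin proved right orderability for finitely presented ITF groups \cite[Theorem 66]{KMS}. As far as we know, the general case has remained open.

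Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. Such groups are right orderable \cite{BH}.

\begin{theorem}\label{main-ITF}
Every ITF group is locally indicable, and hence right orderable.
\end{theorem}

A finitely generated non-abelian ITF group splits over an abelian subgroup, by work of Z.~Sela \cite{Sela} and Guirardel \cite{Rtrees}. When $\Lambda$ has infinite rank, however, there is no evident reason why repeated splitting should come to an end. We show that this does not matter.

\begin{theorem}\label{main-CSA}
Let $G$ be a torsion-free CSA group in which every finitely generated non-abelian subgroup splits over an abelian subgroup. Then $G$ is locally indicable.
\end{theorem}

The proof starts from a finite 2-complex that witnesses the failure of indicability, and cuts it repeatedly along the tracks of M.~Dunwoody \cite{Dunwoody}. The use of tracks with vertices sent to ends of a tree, and of the number of triangles as a complexity, is due to T.~Delzant and L.~Potyagailo \cite{DP}. The idea of forcing termination by following cones and stable pairs of triangles comes from the work of L.~Louder and N.~Touikan on strong accessibility \cite{LT}. Their theorems assume a form of finite presentability and a chain condition, neither of which is available here. We carry a cohomological property of the complex through the process instead, and we give the argument in full.

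We do not decide whether finitely generated ITF groups are finitely presented, nor do we characterise the groups with free rigid affine actions on trees that are not linear.

\section{Fundamentals}

\subsection{Affine actions and orders}

Our reference for $\Lambda$-trees is \cite{book}. Let $\Aut^+(\Lambda)$ be the group of order-preserving automorphisms of $\Lambda$. An action of $G$ on a $\Lambda$-tree $(X,d)$ is \emph{affine} if there is a homomorphism $\alpha:G\to\Aut^+(\Lambda)$ with $d(gx,gy)=\alpha_g d(x,y)$ for all $g$, $x$ and $y$. An \emph{inversion} is an element that has no fixed point but whose square has one. Free actions are always understood to be without inversions. A $\Lambda$-tree is \emph{linear} if it is isometric to a convex subset of $\Lambda$.

We use the following standard facts (see \cite{MR}). A group is right orderable if and only if it is left orderable. Right orderability is preserved by extensions. A group of order-preserving permutations of a linearly ordered set, such as $\Aut^+(\Lambda)$, is right orderable.

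The convex subgroups of a two-sided ordered group form a chain, and they are permuted by conjugation. For $g\neq1$ let $C$ be the least convex subgroup containing $g$, and $C'$ the greatest one not containing $g$. Then $C'$ is normal in $C$, and $C/C'$ is an ordered abelian group. We call $(C',C)$ the \emph{jump} of $g$.

\begin{proposition}\label{rigid-orderable}
A group with a free rigid affine action on a linear $\Lambda$-tree is orderable.
\end{proposition}

\pf Identify the tree with a convex subset of $\Lambda$. Each $g$ preserves betweenness, so it preserves or reverses the order. Suppose that $g\neq1$ reverses it, and take any point $x$. Then $x$ and $g^2x$ lie on the same side of $gx$, and they are distinct since $g$ is not an inversion. So one of $[x,gx]$ and $g[x,gx]$ properly contains the other, contrary to rigidity.

Thus $g$ preserves the order. If $x<gx$ and $gy<y$, then one of $[x,y]$ and $g[x,y]$ properly contains the other. Hence each $g\neq1$ moves all points in the same direction. The elements that move all points upwards form the positive cone of a two-sided order.\qed

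\subsection{Splittings of ITF groups}

A group is \emph{CSA} if its maximal abelian subgroups are malnormal. This property passes to subgroups. In a CSA group each non-trivial element lies in a unique maximal abelian subgroup, and soluble subgroups are abelian. ITF groups are torsion-free and CSA \cite[\S5.1]{book}.

We say that $H$ \emph{splits} over $A$ if it acts on a simplicial tree, without inversions or a global fixed point, with edge stabilisers conjugate to $A$. The group $A$ may be trivial.

An action on an $\R$-tree is \emph{super-stable} if every arc with non-trivial pointwise stabiliser has the same pointwise stabiliser as each of its non-degenerate subarcs. Such an action satisfies the hypotheses of the Main Theorem of \cite{Rtrees}, and the corollary that follows that theorem gives the next statement.

\begin{theorem}[Guirardel]\label{guirardel}
Let a finitely generated group $H$ have a non-trivial, minimal, super-stable isometric action on an $\R$-tree $Y$. Then either $Y$ is a line, or $H$ splits over an extension of a cyclic group by a group that fixes an arc.
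\end{theorem}

The following consequence is obtained as in \cite{Rn}, where $\Lambda=\R^n$.

\begin{proposition}\label{splits}
A finitely generated non-abelian ITF group $H$ splits over an abelian subgroup.
\end{proposition}

\pf Let $H$ act freely by isometries on a $\Lambda$-tree $X$. Each $g\neq1$ has an axis $A_g$ and a translation length $\ell(g)>0$. We have $d(y,gy)=\ell(g)+2d(y,A_g)$, and $\ell(gh)=\ell(g)+\ell(h)+2d(A_g,A_h)$ if the axes are disjoint \cite[Chapter 3]{book}. Base change along an embedding of ordered abelian groups preserves translation lengths. So by Hahn's embedding theorem we may assume that $\Lambda$ is a Hahn product of copies of $\R$.

Let $S$ be a finite generating set with $1\notin S$, and put $\lambda=\max\{\ell(st):s,t\in S\}$. Let $(\Lambda_0,\Lambda_1)$ be the jump of $\lambda$, so that $\Lambda_1/\Lambda_0\cong\R$. The $\lambda$-neighbourhoods of the axes $A_s$ ($s\in S$) are subtrees that meet pairwise, so they have a common point $x$. Then $d(x,sx)\leq3\lambda$ for $s\in S$. Hence $\{y:d(x,y)\in\Lambda_1\}$ is an $H$-invariant subtree. Identifying those of its points whose distance lies in $\Lambda_0$ gives an $\R$-tree, on which an element of translation length $\lambda$ is hyperbolic. Let $Y$ be the minimal invariant subtree of this $\R$-tree.

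An element $g\neq1$ fixes the image of $y$ precisely when $\ell(g)$ and $d(y,A_g)$ lie in $\Lambda_0$. Suppose that $g,h\neq1$ fix a common non-degenerate arc. Then $A_g\cap A_h$ contains a segment whose length exceeds every multiple of $\ell(g)+\ell(h)$. The commutator $[g,h]$ fixes a point of this segment, so it is trivial. Commuting elements have the same axis, and therefore $g$ and $h$ have the same fixed set in $Y$. Thus arc stabilisers are abelian and the action is super-stable.

If $Y$ were a line, then $H$ would be soluble and hence abelian. So by Theorem~\ref{guirardel}, $H$ splits over a soluble subgroup, which is abelian.\qed

\subsection{Trees for CSA groups}

The tree in the next lemma is a variant of the tree of cylinders of Guirardel and G.~Levitt \cite{GL}.

\begin{lemma}\label{tree}
Let $H$ be a non-abelian torsion-free CSA group that splits over an abelian subgroup. Then $H$ acts without a global fixed point on a simplicial tree $T$, preserving a bipartition of the vertices into black and white, in such a way that
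\be
\item[(T1)] white vertices have abelian stabilisers;
\item[(T2)] non-trivial elements that fix distinct white vertices do not commute (in particular, a non-trivial element fixes at most one white vertex);
\item[(T3)] every abelian subgroup fixes a white vertex or is generated by a hyperbolic element.
\ee
\end{lemma}

\pf Let $S$ be the tree of the given splitting. Call two edges of $S$ equivalent if they are equal, or if their stabilisers are non-trivial subgroups of the same maximal abelian subgroup $A$ of $H$. Each class spans a subtree containing no other edges. Indeed, if non-trivial $a,a'\in A$ fix edges $e$ and $e'$, then $a$ and $a'$ have a common fixed vertex, so each edge between $e$ and $e'$ is fixed by $a$ or by $a'$.

Take the vertices of $S$ as black vertices and the classes as white vertices, joined according to incidence. This gives a tree. By malnormality, the stabiliser of a class is trivial or is the corresponding group $A$. In particular $H$ fixes no vertex.

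If a maximal abelian subgroup $A$ fixes a black vertex but no white vertex, then this black vertex is unique. For each such $A$, attach to it a new white vertex with stabiliser $A$. This is equivariant, and we call the resulting tree $T$. The non-trivial stabilisers of white vertices are distinct maximal abelian subgroups, which gives (T1) and (T2).

Let $A$ be maximal abelian. Suppose that some non-trivial $a\in A$ is elliptic. Its fixed subtree is $A$-invariant, and either contains exactly one white vertex or consists of a single black vertex. So $A$ fixes a vertex, and hence a white vertex. If there is no such $a$, then $A$ acts freely on $T$ and is infinite cyclic. This gives (T3).\qed

\section{Examples}

Let $I$ be the kernel of the augmentation map $\Z G\to\Z$. Suppose that $I$ has a linear order, compatible with addition, that is invariant under left multiplication by $G$. Then
\begin{equation}\label{action}
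g\cdot z=g(1+z)-1\qquad(z\in I)
\end{equation}
defines an orientation-preserving affine action on the $I$-tree $I$, with $\alpha_g(z)=gz$. We give two such orders. The first is the familiar ordering of a group ring by leading coefficients.

\begin{proposition}\label{RO-action}
If $G$ is right orderable, then $I$ can be ordered so that the action (\ref{action}) is free.
\end{proposition}

\pf Choose a left order on $G$. Call a non-zero element of $\Z G$ positive if the greatest element of its support has positive coefficient. This order is invariant under left multiplication, and we restrict it to $I$.

If $g\cdot z=z$, then $g$ stabilises the finite non-empty support of $1+z$. It therefore fixes the greatest element of the support, so $g=1$. Since $G$ is torsion-free, there are no inversions.\qed

\begin{proposition}\label{O-action}
If $G$ is orderable, then $I$ can be ordered so that the action (\ref{action}) is free and rigid.
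\end{proposition}

\pf Fix a two-sided order on $G$. For a convex subgroup $C$, the set $C\bs G$ of right cosets inherits a linear order. We order $\Z[C\bs G]$ by leading coefficients, and write $\pi_C:\Z G\to\Z[C\bs G]$ for the natural map.

Let $(C',C)$ be a jump, and write $C/C'$ additively, with quotient map $c\mapsto\bar c$. Choose a right transversal of $C$ in $G$, and write each $s\in G$ as $c_st$ with $c_s\in C$ and $t$ in the transversal. Define
$$\theta_C:\ker\pi_C\to C/C',\qquad \theta_C\Big(\sum n_ss\Big)=\sum n_s\bar c_s .$$
The coefficients $n_s$ sum to zero over each coset of $C$, so $\theta_C$ does not depend on the transversal. It vanishes on $\ker\pi_{C'}$. Thus
$$\Phi_C=(\theta_C,\pi_{C'}):\ker\pi_C\to C/C'\times\Z[C'\bs G]$$
is a homomorphism with kernel $\ker\pi_{C'}$. We order its codomain lexicographically.

Let $0\neq x\in I$. Whether $\pi_C(x)=0$ depends only on which of the finitely many elements $st^{-1}$, with $s$ and $t$ in the support of $x$, lie in $C$. Also $\pi_G(x)=0$ and $\pi_{\{1\}}(x)\neq0$. Hence there is a unique jump $(C',C)$ with $\pi_C(x)=0\neq\pi_{C'}(x)$. Declare $x$ to be positive if $\Phi_C(x)>0$.

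Exactly one of $\pm x$ is positive. If $x$ and $y$ are positive and $(C',C)$ is the larger of their jumps, then $\Phi_C(x)$ and $\Phi_C(y)$ are non-negative and not both zero. So $x+y$ is positive, and $I$ is an ordered abelian group.

For $h\in G$, the jump of $hx$ is $(hC'h^{-1},hCh^{-1})$. The value of $\Phi_{hCh^{-1}}$ on $hx$ is obtained from $\Phi_C(x)$ by conjugating the first entry by $h$, and replacing each coset $C't$ in the second entry by $hC't$. Both operations preserve the order. Hence the order on $I$ is invariant under left multiplication.

Finally let $g>1$ have jump $(C',C)$. For every $s\in G$ we have $gs-s\in\ker\pi_C$ and $\theta_C(gs-s)=\bar g$. Since $1+z$ has augmentation 1, it follows that
$$\theta_C(g\cdot z-z)=\theta_C\big((g-1)(1+z)\big)=\bar g>0\qquad(z\in I).$$
Thus $g\cdot z>z$ for all $z$, and the action is free and rigid.\qed

Propositions~\ref{rigid-orderable} and~\ref{O-action} prove Theorem~\ref{main-rigid}.

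\begin{example}[The groups $\Aut^+(\R^n)$]
It is left open in \cite{linear} whether $\Aut^+(\R^n)$ has an essentially free affine action, a condition that implies freeness and rigidity. This group is ATF by Proposition~\ref{RO-action}. For $n\geq2$, however, it has no free rigid affine action on any $\Lambda$-tree.

It suffices to take $n=2$. Choose a basis of $\R$ over $\Q(\sqrt2)$, and let $h:\R\to\R$ apply Galois conjugation to the coordinates, so that $h(\sqrt2x)=-\sqrt2h(x)$. The automorphisms $u(x,y)=(x,y+h(x))$ and $\delta(x,y)=(\sqrt2x,\sqrt2y)$ satisfy $\delta u\delta^{-1}=u^{-1}\neq1$. In a free rigid action, $u$ has a linear axis $\{p:p\in[u^{-1}p,up]\}$ \cite[\S1.3]{affine}, and $\delta$ stabilises it. Then $\langle u,\delta\rangle$ is orderable by Proposition~\ref{rigid-orderable}. This is impossible, since $u$ is conjugate to its inverse.
\end{example}

\section{Constructions}

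Throughout \S\S3.1--3.3, $G$ is a countable group satisfying the hypotheses of Theorem~\ref{main-CSA}. Cohomology has real coefficients, and stabilisers are denoted by subscripts.

\subsection{Ideal complexes}

A countable torsion-free abelian group embeds in $\R$. Choose an embedding for one maximal abelian subgroup in each conjugacy class, and transport it by conjugation. By the CSA property this gives a conjugation-invariant function $\chi:G\to\R$ whose restriction to each abelian subgroup is an injective homomorphism.

If a subgroup $B$ of $G$ acts freely on a connected complex $L$, there is an epimorphism $\rho:\pi_1(B\bs L)\to B$. When $B$ is abelian, we call the real multiples of $\chi\rho\in H^1(B\bs L)$ \emph{standard}. They form a space of dimension 1 if $B\neq1$, and of dimension 0 if $B=1$. Standard classes pull back to standard classes under equivariant maps.

Now suppose that $H\geq B$ acts freely on a connected complex $K$, and that $L\to K$ is a $B$-equivariant map. We say that $\varphi\in H^1(H\bs K)$ is \emph{standard on $L$} if its pull-back to $B\bs L$ is standard. Here $B$ will always be the stabiliser of $L$. The class $\varphi$ vanishes on all loops in $L$ if and only if the pull-back has the form $\psi\rho$ with $\psi\in\Hom(B,\R)$. This condition is necessary for $\varphi$ to be standard on $L$, and it is sufficient if $B$ is cyclic.

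Consider a disjoint union of triangles, permuted freely by $G$ with $t<\infty$ orbits. A \emph{gluing} is a $G$-invariant equivalence relation on the oriented sides that is compatible with reversal and relates no oriented side to its reverse. Identifying the glued sides and deleting the vertices gives a space $E$. The images of the sides are the \emph{edges} of $E$.

The \emph{link} of $E$ is the following graph. It has a vertex for each class of oriented sides. It has an edge for each corner of a triangle, joining the classes of the two oriented sides that start at this corner. The components of the link are called \emph{cusps}, and they can be drawn in $E$ by truncating the corners. Each edge of $E$ runs between two cusps, which may coincide. We call $E$ an \emph{ideal complex} of \emph{size} $t$ if
\be
\item[(I1)] every cusp has abelian stabiliser;
\item[(I2)] if an edge runs between $\kappa$ and $\kappa'$, then no non-trivial element of $G_\kappa$ commutes with a non-trivial element of $G_{\kappa'}$.
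\ee

By (I2), $G$ acts freely on the oriented edges. Being torsion-free, it acts freely on the unoriented edges as well. The space $E$ deformation retracts equivariantly onto its \emph{dual graph}, which has a vertex for each triangle and for each edge of $E$, and an edge for each side. Since $G$ acts freely on this graph with finite quotient, the stabiliser of each component of $E$ is finitely generated.

For a component $K$ with stabiliser $H$, put
$$V(K)=\{\varphi\in H^1(H\bs K):\varphi\mbox{ is standard on every cusp of }K\}.$$
Call $K$ \emph{perfect} if $H\neq1$ and $V(K)=0$. In that case $H$ is non-abelian, since otherwise $0\neq\chi\rho\in V(K)$. Call $E$ \emph{perfect} if it is the union of the translates of one perfect component. Call it \emph{minimal} if, in addition, no perfect ideal complex has smaller size.

\begin{lemma}\label{start}
If $G$ is non-trivial and finitely generated and $\Hom(G,\R)=0$, then a perfect ideal complex exists.
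\end{lemma}

\pf By retaining finitely many relators of a presentation of $G$ on finitely many generators, we obtain a finitely presented group $\Gamma$ that maps onto $G$ and has $\Hom(\Gamma,\R)=0$. Let $Z$ be the 2-skeleton of a triangulated closed 4-manifold with fundamental group $\Gamma$. Every edge of $Z$ lies in a triangle, and the link of every vertex is connected.

Take the regular cover of $Z$ with group $G$ and delete its vertices. The result is a connected ideal complex $E$ whose cusps are the vertex links, and these have trivial stabilisers. A class in $V(E)$ vanishes on all loops in the links, so it extends to a class in $H^1(Z)=0$.\qed

A \emph{cone} is an embedded circuit in the link. We regard it as a cyclic sequence of corners, together with the pairs of oriented sides that are glued between consecutive corners. It then makes sense to ask whether a cone for one gluing is a cone for another gluing of the same triangles.

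Call two triangles \emph{linked} if they are related by the equivalence relation generated by having corners in a common cone. Call $E$ \emph{cone-connected} if any two triangles in the same component are linked.

\subsection{Ungluing}

\begin{proposition}\label{unglue}
Let $E$ be a minimal ideal complex. Then there is a minimal cone-connected ideal complex $E^u$, with the same triangles, such that every cone of $E$ is a cone of $E^u$.
\end{proposition}

\pf Define $E^u$ by retaining only the gluings between sides of linked triangles. Every cone of $E$ is a cone of $E^u$. So the components of $E^u$ are the classes of linked triangles, and $E^u$ is cone-connected. Each cusp of $E^u$ maps into a cusp of $E$, whence (I1) and (I2) hold. It suffices to show that $E^u$ has a perfect component, since the translates of that component must contain all the triangles by the minimality of $E$. Suppose that it has none.

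Let $K$ be a component of $E$, with stabiliser $H$, and let $Y$ range over representatives of the $H$-orbits of components of $E^u$ coming from $K$. The dual graph of $H\bs K$ is obtained from those of the $H_Y\bs Y$ by identifying vertices. So, up to homotopy, $H\bs K$ is a finite graph of spaces in which the edge spaces are points and the vertex spaces are points or the $H_Y\bs Y$. The restriction map
$$H^1(H\bs K)\to\bigoplus_YH^1(H_Y\bs Y)$$
is therefore onto. If it is injective, then the underlying graph is a tree, and $H$ is generated by conjugates of the $H_Y$. In that case some $H_Y$ is non-trivial, so $V(Y)\neq0$. Thus, whether or not the map is injective, there is a non-zero $\varphi\in H^1(H\bs K)$ whose restriction to each $Y$ lies in $V(Y)$. We obtain a contradiction by showing that $\varphi\in V(K)$.

Let $\kappa$ be a cusp of $K$. Each circuit in $\kappa$ lifts to a circuit in a cusp of $E^u$, so $\varphi$ vanishes on all loops in $\kappa$. It therefore induces a homomorphism $\psi:G_\kappa\to\R$. If $G_\kappa$ is cyclic, there is nothing more to prove.

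Otherwise, form a bipartite graph $\mathcal B$ whose vertices are the vertices of $\kappa$ and the cusps of $E^u$ that map into $\kappa$. For each vertex of such a cusp $\kappa'$, join $\kappa'$ by an edge to the image of that vertex in $\kappa$. Then $\kappa$ is homotopy equivalent to a graph of spaces over $\mathcal B$, so $H_1(\kappa)$ maps onto $H_1(\mathcal B)$. Every circuit in $\kappa$ maps to zero, since it lifts to one of the $\kappa'$. Hence $\mathcal B$ is a tree.

The non-cyclic abelian group $G_\kappa$ acts on $\mathcal B$ with trivial edge stabilisers, so it fixes a vertex. As it acts freely on the vertices of $\kappa$, it stabilises some $\kappa'$. Since $\varphi$ is standard on $\kappa'$, the homomorphism $\psi$ is a multiple of $\chi$. Thus $\varphi$ is standard on $\kappa$.\qed

\subsection{Cutting along tracks}

\begin{proposition}\label{cut}
Let $E$ be a minimal cone-connected ideal complex. Then there is a minimal ideal complex $E'$, with the same triangles, such that
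\be
\item if a cone $C$ of $E$ is not a cone of $E'$, then $E'$ has a cone whose corners form a proper subset of the corners of $C$;
\item some cone of $E$ is not a cone of $E'$.
\ee
\end{proposition}

\pf Let $K$ be a component of $E$. Its stabiliser $H$ is finitely generated and non-abelian, so it acts on a tree $T$ as in Lemma~\ref{tree}. Using (T3), assign to each cusp $\kappa$ of $K$, equivariantly, a point $f(\kappa)$ fixed by $G_\kappa$. We take $f(\kappa)$ to be a white vertex if $G_\kappa$ fixes one. Otherwise $G_\kappa$ is generated by a hyperbolic element, and we take $f(\kappa)$ to be an end of its axis.

If an edge of $K$ runs between $\kappa$ and $\kappa'$, then $f(\kappa)$ and $f(\kappa')$ are not the same end of $T$. For otherwise the commutator of generators of $G_\kappa$ and $G_{\kappa'}$ would fix a ray. It would then be trivial by (T2), contrary to (I2).

Thus each edge $e$ of $K$ determines a geodesic $T_e$ in $T$, which is a vertex, a segment, a ray or a line. The three geodesics of a triangle $\Delta$ form a possibly degenerate tripod $T_\Delta$, whose median vertex we call the \emph{centre} of $\Delta$. The \emph{leg} of a corner in the cusp $\kappa$ is the geodesic from the centre to $f(\kappa)$.

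On each edge $e$, mark one point for each edge of $T_e$, in the same order. The marks are to accumulate only at deleted vertices that $f$ sends to ends of $T$. An edge $\varepsilon$ of $T_\Delta$ gives marks on exactly two sides of $\Delta$, and we join these marks by an arc $a(\Delta,\varepsilon)$. All this can be done equivariantly and with the arcs disjoint.

The components of the union of the arcs are called \emph{tracks}, and the components of its complement in $K$ are called \emph{regions}. A track lies over an edge of $T$, and a region lies over a vertex, whose colour it inherits. Each track has a product neighbourhood, with a black region on one side and a white region on the other. Tracks and white regions have abelian stabilisers by (T1).

A black vertex $v$ is not a value of $f$. So if $v\in T_\Delta$, the part of $\Delta$ over $v$ has one of two forms. If $v$ is the centre, it is a \emph{hexagon} bounded by three arcs and meeting all three sides. Otherwise it is a \emph{band} bounded by two arcs and meeting two sides.

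\begin{claim}\label{finite}
There are finitely many $H$-orbits of tracks.
\end{claim}

There are finitely many orbits of triangles, so we need only consider the arcs along one infinite leg. Let this be the leg of a corner $c$ of $\Delta$ in the cusp $\kappa$. Let $g$ be the generator of $G_\kappa$ that translates towards $f(\kappa)$, and fix a path in $\kappa$ from $c$ to $gc$. If $\varepsilon$ is far enough along the leg, then it lies on the axis of $g$ and in the legs of all the corners on this path. Hence $a(\Delta,\varepsilon)$ lies in the same track as $a(g\Delta,\varepsilon)=g\,a(\Delta,g^{-1}\varepsilon)$. The edge $g^{-1}\varepsilon$ is on the same leg and closer to the centre, so the claim follows by induction.

\begin{claim}\label{inV}
If $\varphi\in H^1(H\bs K)$ is standard on all tracks and white regions, then $\varphi\in V(K)$.
\end{claim}

If $f(\kappa)$ is a white vertex, then $\kappa$ can be drawn inside a white region, so $\varphi$ is standard on $\kappa$. Suppose that $f(\kappa)$ is an end. The legs of the finitely many corners on a loop in $\kappa$ have an edge in common. So the loop is freely homotopic to a loop in a track, and $\varphi$ vanishes on it. Since $G_\kappa$ is cyclic, $\varphi$ is standard on $\kappa$. This proves the claim.\medskip

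For a white region $R$, let $U(R)$ be the space of standard classes in $H^1(H_R\bs R)$. For a black region $R$, let $U(R)$ be the space of classes that are standard on each adjacent track.

\begin{claim}\label{region}
There is a black region $R$ with $H_R\neq1$ and $U(R)=0$.
\end{claim}

By Claim~\ref{finite}, $H\bs K$ is a graph of spaces over a finite connected graph $\mathcal G$, whose vertices and edges are the orbits of regions and of tracks. A non-zero class in $H^1(\mathcal G)$ would pull back to a non-zero class vanishing on all regions and tracks. By Claim~\ref{inV} this would contradict $V(K)=0$. So $\mathcal G$ is a tree, and $H$ is generated by stabilisers of regions. The number $n$ of orbits of regions with non-trivial stabiliser is therefore positive.

If the claim fails, then $U(R)\neq0$ for each of these $n$ orbits. The sum of the spaces $U(R)$ over the vertices of $\mathcal G$ then has dimension at least $n$. Consider the condition that the classes on the two sides of a track restrict to the same class on the track. Both restrictions are standard, so the condition is vacuous if the track has trivial stabiliser, and is a single linear equation otherwise.

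The orbits of tracks with non-trivial stabiliser are the edges of a forest on the $n$ vertices above, so there are at most $n-1$ equations. Hence there is a non-zero compatible family of classes. By the Mayer-Vietoris sequence it comes from a non-zero class on $H\bs K$, which lies in $V(K)$ by Claim~\ref{inV}. This contradiction proves the claim.\medskip

Fix such a region $R$, lying over $v$. It meets edges of $K$ in \emph{intervals}. Each oriented interval runs between the marks of an ordered pair of distinct edges of $T$ at $v$. The two intervals of a band, oriented in parallel, have the same pair. By a \emph{strip} we mean a component of the union of all bands and intervals in $R$. Thus each strip has a well-defined pair of edges at $v$, and an ordering of this pair orients all its intervals.

If $R$ contained no hexagon, it would be a single strip. The square of each element of $H_R$ would then fix two white neighbours of $v$, giving $H_R=1$ by (T2). So $R$ contains a hexagon, and every strip meets one.

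Take the triangles whose hexagons lie in $R$. Glue two of their oriented sides when the corresponding oriented intervals of the hexagons lie in the same strip and have the same orientation. This gives a connected complex $K'$ with an action of $H_R$. A triangle contains at most one hexagon, so $K'$ and $gK'$ have no triangle in common when $g\in G$ and $g\notin H_R$. Let $E'$ be the union of the $G$-translates of $K'$.

The legs of all the corners in a cusp of $K'$ begin with the same edge at $v$. The stabiliser of the cusp therefore fixes the white end of this edge. The two cusps at the ends of an edge of $K'$ give distinct white vertices. So (I1) and (I2) follow from (T1) and (T2), and $E'$ is an ideal complex.

\begin{claim}\label{perfect}
$K'$ is perfect.
\end{claim}

Map $R$, with its adjacent tracks attached, equivariantly to the dual graph of $K'$. Send each strip to the vertex representing the corresponding edge of $K'$, and send each hexagon onto the three edges at the vertex representing its triangle. Since strips are connected, the induced map of fundamental groups of the quotients by $H_R$ is onto. Hence $H^1(H_R\bs K')\to H^1(H_R\bs R)$ is injective.

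On an adjacent track, the map factors up to equivariant homotopy through a cusp of $K'$: arcs of hexagons go to corners, and arcs of bands go to vertices of the link. So $V(K')$ maps into $U(R)=0$, and the claim follows.\medskip

By the minimality of $E$, the perfect complex $E'$ contains all the triangles of $E$ and is itself minimal. In particular every triangle of $K$ has a black centre, and its hexagon lies in an $H$-translate of $R$. It remains to prove (1) and (2).

Let $C$ be a cone in a cusp $\kappa$ of $K$. Let $c_1,\ldots,c_k$ be its corners in cyclic order, and let $v_j$ be the centre of the triangle of $c_j$. Partially order the vertices of $T$ by writing $w\preceq w'$ if $w$ lies on the geodesic from $f(\kappa)$ to $w'$. The centres of consecutive corners lie on a common geodesic $T_e$ issuing from $f(\kappa)$, so they are comparable.

Choose $w$ minimal among the $v_j$. We claim that $w\preceq v_j$ for all $j$. Indeed, if $w\preceq v_j$, then $v_{j+1}$ is comparable with $w$, and so $w\preceq v_{j+1}$ by minimality.

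Thus if $v_j\neq w$, the triangle of $c_j$ contains a band over $w$ joining the two sides at $c_j$. It follows that the corners with $v_j=w$, in their cyclic order, form a closed path in the link of $E'$ that repeats no edge. If this path is embedded and contains every corner of $C$, then $C$ is a cone of $E'$. Otherwise the path contains a cone whose corners form a proper subset of those of $C$. This proves (1).

Triangles of $K$ that are glued to each other in $E'$ have the same centre. Suppose that every cone of $E$ is a cone of $E'$. Then linked triangles of $K$ have the same centre. Since $E$ is cone-connected, all the triangles of $K$ have the same centre, and this vertex is fixed by $H$. This contradicts the choice of $T$, and proves (2).\qed

\subsection{Local indicability}

\noindent\textbf{Proof of Theorem~\ref{main-CSA}: }
The hypotheses pass to subgroups. So suppose, for a contradiction, that $G$ is non-trivial and finitely generated and does not map onto $\Z$. Then $\Hom(G,\R)=0$, and by Lemma~\ref{start} there is a minimal ideal complex, of size $t$ say. By Proposition~\ref{unglue} there is a cone-connected one, $E_1$. Using Propositions~\ref{cut} and~\ref{unglue}, define
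$$E_{i+1}=(E_i')^u\qquad(i\geq1).$$
All these complexes are minimal and cone-connected, and they have the same triangles.

Call a pair of oriented sides \emph{stable} if it is glued in $E_i$ for all large $i$. There are $6t$ orbits of oriented sides. Since $G$ acts freely on the oriented edges of $E_i$, each class of glued oriented sides meets each orbit at most once. Hence $E_i$ has at most $(6t)^2$ orbits of glued pairs. Any finitely many orbits of stable pairs are glued simultaneously in some $E_i$, so there are at most $(6t)^2$ orbits of stable pairs. Thus there is an $i_0$ such that every stable pair is glued in $E_i$ for all $i\geq i_0$.

By Proposition~\ref{cut}(2), each $E_i$ has a cone that is not a cone of $E_i'$. Among all such cones, for all $i\geq i_0$, choose one with fewest corners, say the cone $C$ of $E_i$. By Proposition~\ref{cut}(1), $E_i'$ has a cone $D$ whose corners form a proper subset of the corners of $C$. Then $D$ is a cone of $E_{i+1}$. As it is shorter than $C$, it is a cone of $E_{i+1}'$, and hence of $E_{i+2}$. By induction it is a cone of $E_j$ for every $j>i$.

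The pairs of sides glued along $D$ are therefore stable, so they are already glued in $E_i$. Thus $D$ is a closed path without repeated edges in the link of $E_i$, and it uses a proper subset of the edges of the embedded circuit $C$. This is impossible.\qed

\noindent\textbf{Proof of Theorem~\ref{main-ITF}: }
An ITF group is torsion-free and CSA, and its subgroups are ITF. By Proposition~\ref{splits} it satisfies the hypotheses of Theorem~\ref{main-CSA}, so it is locally indicable. It is then right orderable by \cite{BH}.\qed

\noindent\textbf{Proof of Theorem~\ref{main}: }
The implication (3)$\Rightarrow$(2) is Proposition~\ref{RO-action}, and (2)$\Rightarrow$(1) is trivial. For (1)$\Rightarrow$(3) we argue as in the closing remark of \cite{affine}. Let $\alpha:G\to\Aut^+(\Lambda)$ be the homomorphism associated with a free affine action. The kernel of $\alpha$ acts freely by isometries, so it is right orderable by Theorem~\ref{main-ITF}. The image of $\alpha$ is right orderable, being a subgroup of $\Aut^+(\Lambda)$. Hence $G$ is right orderable.\qed

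\end{document}
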